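\documentclass[a4paper]{amsart}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, xcolor, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{\color{blue!70!black}#1}}
\newcommand{\para}[1]{\medskip\noindent\framebox{\textsc{#1}}\ }

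\title{Word problems for the weak order and the Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak order on permutations is a subdirect product of Cambrian lattices, one for each signature. Working with all signatures at once, we show how lattice terms can confine a counterexample to points of a single sign, and thus to a Tamari lattice. We then encode computations in Tamari lattices. It follows that the uniform word problem is undecidable for the Tamari lattices, for the weak orders on permutations, and for the weak orders of all finite Coxeter groups. We also prove that the word problem without hypotheses, shown to be decidable by L.~Santocanale and F.~Wehrung, is \PSPACE-complete for the Tamari lattices and for the weak orders on permutations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the computational behavior of meets and joins in the weak order on permutations and in the Tamari lattice. Three decision problems are attached to any class~$\cC$ of lattices (see Table~\ref{tab:problems}):
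\begin{enumerate}[$\star$]
\item \textbf{Identities}: decide whether an inequality~$A \le B$ between lattice terms holds in all lattices of~$\cC$, for all values of the variables.
\item \textbf{Quasi-identities}: decide whether it holds for all values satisfying a given finite list of equations. This is the \defn{uniform word problem} of~$\cC$.
\item \textbf{Embeddings}: decide whether a given finite lattice, or a given finite partial lattice, embeds in a member of~$\cC$.
\end{enumerate}

\begin{table}[h]
\begin{tabular}{c||c|c}
 & Identities & Quasi-identities \\ \hline
All lattices~\cite{Cos88} & polynomial & polynomial \\
Distributive lattices~\cite{HRB87} & \textsf{coNP}-complete & \textsf{coNP}-complete \\
Tamari lattices, weak orders on~$\mathfrak{S}_n$ & \PSPACE-complete & undecidable
\end{tabular}
\medskip
\caption{Word problems for lattices. The last row is the subject of this paper.}
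\label{tab:problems}
\end{table}

For Tamari lattices, these questions go back to G.~Gr\"atzer, who asked in 1971 for a description of their sublattices~\cite{Gra71}. L.~Santocanale and F.~Wehrung refuted in~\cite{SW13} the answer conjectured by W.~Geyer~\cite{Gey94}, and opened their list of problems with the decidability of embeddings and of identities. They later proved in~\cite{SW18} that the identities of the Tamari lattices and those of the weak orders on permutations are decidable, by a reduction to B\"uchi's theorem on monadic second order logic. To our knowledge, the complexity of this problem and the decidability of the uniform word problem have remained open. The classical undecidability proofs of G.~Hutchinson~\cite{Hut73} and L.~Lipshitz~\cite{Lip74} rely on frames in modular lattices, and do not apply to weak orders, whose modular sublattices are distributive. We settle both questions.

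\begin{theorem}
\label{thm:main}
Let~$\cC$ be a class of lattices such that every Tamari lattice embeds in a member of~$\cC$, and every member of~$\cC$ embeds in a product of weak orders of finite Coxeter groups.
\begin{enumerate}[(i)]
\item The set of quasi-identities of~$\cC$ is undecidable, and not even recursively enumerable.
\item The set of identities of~$\cC$ is \PSPACE-hard. It is \PSPACE-complete for the Tamari lattices, for the weak orders of type~$A$, and for the weak orders of type~$B$.
\end{enumerate}
\end{theorem}

As a consequence, the embedding problem is undecidable for finite partial lattices (Corollary~\ref{coro:partial}). We do not settle it for finite lattices.

Our point of view is that of G.~Chatel and V.~Pilaud~\cite{CP17}, who attach a sign to each value of a permutation and treat N.~Reading's Cambrian congruences~\cite{Rea06} for all signatures simultaneously. In the first part, we study how these signs are distributed along a counterexample. A single inequality can forbid all steps from a negative to a positive point, after which the positive and the negative points form two independent Tamari lattices. This yields a translation which transfers lower bounds from the Tamari lattices to the weak orders. The model of Cambrian lattices that we use, and the idea of testing lattice equations on them, come from~\cite{SW13, SW18}.

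In the second part, we encode words in Tamari lattices, writing each letter twice so that a meet can read it. Two families of nested brackets on such a word simulate E.~Post's correspondence problem, while a bounded look-ahead simulates polynomial space. The matching upper bound is obtained from the scores of~\cite{SW18}.

\part{From the weak order to the Tamari lattice}

\section{Cambrian lattices}

In this section, we recall a description of Cambrian lattices by sets of segments, and the duality between opposite signatures. These results are known.

\subsection{Segments and signatures}

A \defn{signature}~$\eps \in \pm^n$ gives a sign to each \defn{point} of~$[n]$. A \defn{segment} is an interval~$[i,k]$ of points with~$i < k$. To \defn{cut} it is to write it as a succession of one or more segments~$[i,j_1], [j_1,j_2], \dots, [j_r,k]$.

\begin{definition}
\label{def:camb}
We denote by~$\Camb(\eps)$ the inclusion poset of the sets~$\alpha$ of segments such that, for all~$i < j < k$,
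\begin{enumerate}[(a)]
\item if~$[i,j] \in \alpha$ and~$[j,k] \in \alpha$, then~$[i,k] \in \alpha$;
\item if~$[i,k] \in \alpha$, then~$[i,j] \in \alpha$ when~$\eps_j = -$, and~$[j,k] \in \alpha$ when~$\eps_j = +$.
\end{enumerate}
\end{definition}

\begin{proposition}[{\cite{Rea06}, \cite[Sections~5 and~6]{SW13}}]
\label{prop:camb}
The poset~$\Camb(\eps)$ is the $\eps$-Cambrian lattice. Its meet is the intersection, and~$\alpha \vee \beta$ is the set of segments which can be cut into members of~$\alpha \cup \beta$. It is a sublattice of the weak order on~$\mathfrak{S}_n$, and this weak order embeds in the product of the lattices~$\Camb(\eps)$ for~$\eps \in \pm^n$.
\end{proposition}

In particular, a quasi-identity holds in all weak orders of type~$A$ if and only if it holds in all lattices~$\Camb(\eps)$. We will also use three immediate observations. The signs of~$1$ and~$n$ play no role. The restriction to an interval of points is a lattice homomorphism. Finally, reversing both the order of the points and their signs is an isomorphism, so that the two constant signatures give the same lattice, the \defn{Tamari lattice}~$\Tam(n)$.

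\begin{remark}[Cambrian trees]
The elements of~$\Camb(\eps)$ are the inversion sets of the minimal linear extensions of the $\eps$-Cambrian trees. Condition~(b) records the wall which is drawn in~\cite{CP17} below each negative vertex and above each positive vertex.
\end{remark}

\subsection{Opposite signatures}

\begin{definition}
A segment~$I = [i,k]$ \defn{hits} a segment~$J = [i',k']$ if~$I \cap J$ is a segment and the following two conditions hold:
\begin{enumerate}
\item[(left)] $i = i'$, or~$i < i'$ and~$\eps_{i'} = +$, or~$i' < i$ and~$\eps_i = -$;
\item[(right)] $k = k'$, or~$k < k'$ and~$\eps_k = +$, or~$k' < k$ and~$\eps_{k'} = -$.
\end{enumerate}
For a set~$\cX$ of segments, $\cX^\perp$ is the set of segments hit by no member of~$\cX$, and~${}^\perp\cX$ is the set of segments which hit no member of~$\cX$.
\end{definition}

Every segment hits itself, and~$I$ hits~$J$ for~$\eps$ if and only if~$J$ hits~$I$ for~$-\eps$. The next statement is the torsion pair duality for quivers of type~$A$, see~\cite{IT09}. We include a direct proof.

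\begin{proposition}
\label{prop:duality}
For any set~$\cX$ of segments, ${}^\perp\cX \in \Camb(\eps)$ and~$\cX^\perp \in \Camb(-\eps)$. The map~$\alpha \mapsto \alpha^\perp$ is an anti-isomorphism from~$\Camb(\eps)$ to~$\Camb(-\eps)$, and~$\alpha \not\le \beta$ if and only if~$\alpha \cap \beta^\perp \ne \varnothing$.
\end{proposition}

\begin{proof}
Suppose that~$[i,k]$ hits~$J$ and let~$i < j < k$. If~$j$ is interior to~$J$, then~$[i,j]$ hits~$J$ when~$\eps_j = +$, and~$[j,k]$ hits~$J$ when~$\eps_j = -$. Otherwise, the part which contains~$[i,k] \cap J$ hits~$J$. Thus~${}^\perp\cX$ satisfies~(a). If~$\eps_j = -$ and~$[i,j]$ hits~$J$, then~$J$ ends at a negative point not beyond~$j$, so that~$[i,k]$ hits~$J$. The case~$\eps_j = +$ is symmetric, and~${}^\perp\cX$ satisfies~(b). Exchanging~$\eps$ and~$-\eps$ gives~$\cX^\perp \in \Camb(-\eps)$.

Let now~$\beta \in \Camb(\eps)$ and~$I = [i,k] \notin \beta$. Call \emph{admissible} the segments~$[u,v] \subseteq I$ such that ($u = i$ or~$\eps_u = +$) and ($v = k$ or~$\eps_v = -$). They are hit by~$I$, and they belong to each element of~$\Camb(\eps)$ containing~$I$. Let~$J = [u,v]$ be a minimal admissible segment not in~$\beta$. If a member of~$\beta$ hits~$J$, then its intersection~$[u',v']$ with~$J$ belongs to~$\beta$ by~(b), and satisfies ($u' = u$ or~$\eps_{u'} = -$) and ($v' = v$ or~$\eps_{v'} = +$). Each of~$[u,u']$ and~$[v',v]$ is then either a point or a smaller admissible segment, so that~$J \in \beta$ by~(a). This contradiction shows that~$J \in \beta^\perp$.

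We conclude that~$\beta = {}^\perp(\beta^\perp)$, which together with the same equality for~$-\eps$ gives the anti-isomorphism. If~$I \in \alpha \ssm \beta$, then~$J \in \alpha \cap \beta^\perp$. Conversely, $\beta \cap \beta^\perp = \varnothing$.
\end{proof}

\subsection{Bracket functions}

We take the negative signature for~$\Tam(n)$, and identify~$\alpha \in \Tam(n)$ with its \defn{bracket function}~\cite{HT72}: $\alpha(i)$ is the largest~$k$ with~$[i,k] \in \alpha$, or~$i$ if there is none. Bracket functions are the maps such that~$i \le \alpha(i)$, and~$\alpha(j) \le \alpha(i)$ whenever~$i \le j \le \alpha(i)$.

We say that~$\alpha$ \defn{leaves} an interval~$[i,k]$ if~$\alpha(j) > k$ for some~$j \in [i,k]$. All our computations in Tamari lattices follow from three rules:
\begin{itemize}
\item $(\alpha \wedge \beta)(i) = \min(\alpha(i), \beta(i))$;
\item $\alpha \vee \beta$ leaves an interval if and only if~$\alpha$ or~$\beta$ does;
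\item $\alpha(i)$ is the smallest~$k \ge i$ such that~$\alpha$ does not leave~$[i,k]$.
\end{itemize}

\section{Transfer of quasi-identities}

A \defn{quasi-identity}~$\varphi$ consists of a finite list of equations, its \defn{hypotheses}, and of a \defn{conclusion}~$A \le B$. It \defn{fails} in a lattice if some values satisfy the hypotheses but not the conclusion. An identity is a quasi-identity without hypotheses. This section proves the following statement.

\begin{theorem}
\label{thm:transfer}
There is a polynomial time map~$\varphi \mapsto \varphi^*$ on quasi-identities, which sends identities to identities, such that:
\begin{enumerate}[(i)]
\item if~$\varphi$ fails in a Tamari lattice, then~$\varphi^*$ fails in a Tamari lattice;
\item if~$\varphi$ holds in all Tamari lattices, then~$\varphi^*$ holds in the weak order of every finite Coxeter group.
\end{enumerate}
\end{theorem}

\subsection{Two operations}

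\begin{definition}
Let~$\varphi$ be a quasi-identity with conclusion~$A \le B$.
\begin{itemize}
\item For~$k \ge 2$, take~$k$ copies of~$\varphi$ on disjoint variables, with conclusions~$A_j \le B_j$, and a new variable~$e$. The quasi-identity~$\varphi^{[k]}$ has the hypotheses of all copies, and the conclusion~$U \le V$, where
\[
U = e \wedge \bigvee_{j} A_j
\qquad\text{and}\qquad
V = \bigvee_{j} \Big( U \wedge \Big( B_j \vee \bigvee_{l \ne j} A_l \Big) \Big).
\]
\item Let~$\Omega$ be the join of the variables of~$\varphi$, and let~$d, e'$ be new variables. The quasi-identity~$\varphi'$ has the hypotheses of~$\varphi$, and the conclusion~$A' \le B'$, where
\[
A' = e' \wedge (d \vee A)
\qquad\text{and}\qquad
B' = \Omega \vee \big( A' \wedge (d \vee B) \big).
\]
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:operations}
If~$\varphi$ fails in a Tamari lattice, then so do~$\varphi^{[k]}$ and~$\varphi'$.
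\end{lemma}

\begin{proof}
Choose a point~$i$ with~$A(i) > B(i)$ and restrict to~$[i, B(i)+1]$. We can thus assume that the points are~$1, \dots, m$, with~$A(1) = m$ and~$B(1) = m-1$.

For~$\varphi^{[k]}$, place~$k$ copies of this counterexample side by side on~$[n]$, the last point of each copy being the first point of the next. The variables of a copy have no segments outside it. Let~$e$ send~$1$ to~$n$ and fix the other points. Then~$U = e$. The element~$B_j \vee \bigvee_{l \ne j} A_l$ does not take~$1$ to the last point of the $j$th copy. Hence each joinand of~$V$ moves only the point~$1$, and not to~$n$, so that~$V(1) < n$.

For~$\varphi'$, add a point~$m+1$. Let~$d(m) = e'(1) = m+1$, the other points being fixed. Then~$A' = e'$ and~$(d \vee B)(1) = m-1$. Thus~$B'$ does not leave~$[1,m]$, while~$A'(1) = m+1$.
\end{proof}

\subsection{Separating the signs}

\begin{lemma}
\label{lem:signs}
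Suppose that no segment of~$\omega \in \Camb(\eps)$ starts at a negative point and ends at a positive point. Then the restriction to the negative points and the restriction to the positive points are lattice homomorphisms from~$\{\alpha \le \omega\}$ to Tamari lattices.
\end{lemma}

\begin{proof}
Both restrictions satisfy Definition~\ref{def:camb} for a constant signature, and preserve intersections. When a segment is cut into members of~$\omega$, the signs of the successive endpoints form a word~$+ \cdots + - \cdots -$. If the first and the last of these signs are equal, they are thus all equal. Hence both restrictions preserve joins.
\end{proof}

\begin{proposition}
\label{prop:typeA}
If~$\varphi$ holds in all Tamari lattices, then~$(\varphi^{[2]})'$ holds in all lattices~$\Camb(\eps)$.
\end{proposition}

\begin{proof}
Let~$U \le V$ be the conclusion of~$\varphi^{[2]}$ and~$U' \le V'$ that of~$(\varphi^{[2]})'$, and suppose that the latter fails in~$\Camb(\eps)$. By Proposition~\ref{prop:duality}, there is a segment~$W \in U' \cap V'^\perp$. Restrict to~$W$, and declare its first point negative and its last point positive. Any segment from a negative to a positive point now hits~$W$, so that Lemma~\ref{lem:signs} applies to~$\omega = V'$. Note that all variables of~$\varphi^{[2]}$ are below~$V'$.

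Since~$W \in U' \ssm V'$, we have~$W \in d \vee U$ and~$W \notin d \vee V$. Cutting~$W$ into members of~$d \cup U$, we thus find a segment~$I \in U \ssm V$. It belongs to~$A_1 \vee A_2$, but neither to~$B_1 \vee A_2$ nor to~$A_1 \vee B_2$. Cut~$I$ into pieces, and assign each piece to one of~$A_1, A_2$ which contains it. For~$j = 1,2$, some piece~$I_j$ assigned to~$A_j$ is not in~$B_j$, and~$I_1 \ne I_2$.

All pieces belong to~$V'$, so that at most one of them has endpoints of different signs. Hence the endpoints of some~$I_j$ have the same sign. Restricting the $j$th copy of the variables to the points of this sign, we obtain a failure of~$\varphi$ in a Tamari lattice.
\end{proof}

\subsection{Finite Coxeter groups}

The weak order of type~$B_n$ is the sublattice of centrally symmetric permutations in the weak order on~$\mathfrak{S}_{2n}$, and it contains the weak order on~$\mathfrak{S}_n$ as an interval. Types~$A$ and~$B$ thus have the same quasi-identities.

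For type~$D$, we use the following facts on the preprojective algebra~$\Pi$ of a simply laced Dynkin diagram. The weak order is isomorphic to the lattice of torsion classes of $\Pi$-modules~\cite{Miz14}. The meet of torsion classes is their intersection, their join consists of the modules filtered by their members, and a torsion class is determined by the bricks it contains~\cite{DIRRT23}. The dimension vector of a brick is a positive root~\cite{IRRT18}.

\begin{proposition}
\label{prop:Coxeter}
If~$\varphi$ holds in all weak orders of type~$A$, then~$\varphi^{[122]}$ holds in the weak order of every finite Coxeter group.
\end{proposition}

\begin{proof}
Suppose that~$\varphi^{[122]}$ fails in the weak order of a group, which we can assume to be irreducible. No~$A_j$ is below the join of the others, since this would give~$U \le V$. The elements~$A_j$ thus form an antichain, which excludes dihedral groups. Their partial joins form a chain of~$122$ elements, which excludes the exceptional groups, as they have at most~$120$ reflections. In types~$A$ and~$B$, we have~$A_1 \le B_1$ and thus~$U \le V$.

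In type~$D_n$, take a brick~$M \in U \ssm V$. It has a filtration in which each factor is assigned to some~$A_j$ containing it. For each~$j$, since~$M \notin B_j \vee \bigvee_{l \ne j} A_l$, some factor~$M_j$ assigned to~$A_j$ is not in~$B_j$. Consider a leaf of the diagram whose deletion leaves a diagram of type~$A_{n-1}$. Its coefficient in any positive root is at most~$1$, so that~$M_1$ or~$M_2$ vanishes at this leaf. The modules vanishing at this leaf are the modules over the preprojective algebra of type~$A_{n-1}$, and they are closed under submodules, quotients and extensions. Intersecting torsion classes with them is therefore a lattice homomorphism, under which~$\varphi$ fails in type~$A_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Set~$\varphi^* = \big( (\varphi^{[2]})' \big)^{[122]}$, and apply Lemma~\ref{lem:operations} and Propositions~\ref{prop:camb}, \ref{prop:typeA} and~\ref{prop:Coxeter}.
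\end{proof}

\part{Word problems}

\section{Words in Tamari lattices}

We now set up the encoding shared by our two lower bounds. Fix a finite set~$\cS$ of \defn{states}, with a \defn{final state}~$\#$. We use a variable~$o$, two variables~$p_x, q_x$ for each state~$x$, and the terms
\begin{gather*}
p = \bigvee_{x} p_x, \qquad q = \bigvee_{x} q_x, \qquad O = o \vee (p \wedge q), \qquad P = O \vee p, \qquad Q = O \vee q, \\
L_x = p_x \vee q_x, \qquad K = O \vee \bigvee_{x \ne \#} L_x, \qquad R_x = (p \vee q) \wedge (L_x \vee P) \wedge (L_x \vee Q).
\end{gather*}
The \defn{letters} are~$O$ and the variables~$p_x, q_x$. The letters~$p_x$ and~$q_x$ are \defn{twins} and have state~$x$, while~$O$ has no state.

\subsection{From words to bracket functions}

\begin{definition}
Let~$x_1 \cdots x_m$ be a word on~$\cS$ whose consecutive states are distinct and in which~$\#$ appears exactly at the end. Its \defn{standard values} live on the points~$0, \dots, 2m+2$. They are given by
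\[
o(0) = 2 \qquad\text{and}\qquad p_{x_t}(2t-1) = q_{x_t}(2t) = 2t+2 \quad\text{for } t \in [m],
\]
each variable fixing all other points. We say that~$2t-1$ and~$2t$ are the points of \defn{stage}~$t$ and have state~$x_t$.
\end{definition}

\begin{example}
For the word~$xy\#$, the points~$0, 1, \dots, 6$ are moved respectively by~$o$, $p_x$, $q_x$, $p_y$, $q_y$, $p_\#$, $q_\#$, which send them to~$2, 4, 4, 6, 6, 8, 8$.
\end{example}

\begin{lemma}
\label{lem:standard}
For the standard values,
\begin{enumerate}[(i)]
\item $O = o$, and each point is moved by at most one letter;
\item for~$0 \le t < m$, the letters leaving~$[0,2t+2]$ are the twins of state~$x_{t+1}$;
\item $P \wedge Q$ sends~$0$ to~$2m+2$ and fixes the other points, while~$K$ does not leave~$[0,2m]$;
\item $R_x$ sends the points of state~$x$ to~$2m+2$ and fixes the other points.
\end{enumerate}
\end{lemma}

\begin{proof}
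The element~$p$ moves only odd points and~$q$ moves only nonzero even points, which gives~(i). Point~(ii) is clear. Each letter segment before the last stage contains both points of the next stage, from which both~$p$ and~$q$ continue to~$2m+2$. Finally, a point moved by~$p_y$ is fixed by~$Q$, and by~$L_x \vee Q$ when~$y \ne x$, and similarly for~$q_y$. This gives~(iii) and~(iv).
\end{proof}

\subsection{From bracket functions to words}

For arbitrary values, letters may overlap or hide below one another. A word can still be extracted greedily.

\begin{lemma}
\label{lem:greedy}
Consider any values in a Tamari lattice, and an element~$\kappa \ge K$ such that~$P \wedge Q \not\le \kappa$. There are letters~$\ell_0 = O, \ell_1, \dots, \ell_m$, where~$\ell_1, \dots, \ell_m$ have states~$x_1, \dots, x_m$ with~$x_m = \#$, and there are points~$f$, $r_0, \dots, r_m$ and~$k_t = \ell_t(r_t)$, such that
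\begin{enumerate}[(i)]
\item $r_t \le r_{t+1} \le k_t$ for~$t < m$, and~$k_0 < \dots < k_{m-1} \le f < k_m$, and~$\kappa$ does not leave~$[r_0, f]$;
\item for~$t < m$, both~$P$ and~$Q$ leave~$[r_t,k_t]$, as does any letter which leaves~$[r_0,k_t]$;
\item $(P \wedge Q)(r_0) > f$, and~$R_{x_t}(r_t) > f$ for~$t \in [m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point~$i$ such that~$(P \wedge Q)(i) > f$, where~$f = \kappa(i)$. Since~$P$ and~$Q$ both move~$i$, so does~$O$. Start with~$\ell_0 = O$ and~$r_0 = i$. As long as~$k_t \le f$, the element~$P$ leaves~$[i,k_t]$, and thus some letter does. Choose a letter~$\ell_{t+1}$ and a point~$r_{t+1} \in [i,k_t]$ maximizing~$k_{t+1} = \ell_{t+1}(r_{t+1})$. Stop as soon as~$k_m > f$. Since~$K \le \kappa$ does not leave~$[i,f]$, the letter~$\ell_m$ has state~$\#$.

By maximality, we have~$g(r) \le k_t$ for any letter~$g$ and any point~$r$ with~$i \le r < r_t$. Hence~$r_{t+1} \ge r_t$, and for~$k \ge k_t$, a letter which leaves~$[i,k]$ also leaves~$[r_t,k]$. In particular, $P$ and~$Q$ leave~$[r_t,k]$ whenever~$k_t \le k \le f$. This gives~(ii), and shows that~$\ell_t \vee P$ and~$\ell_t \vee Q$ send~$r_t$ beyond~$f$.

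Finally, discard all indices before the last~$t$ with~$\ell_t = O$, and renumber. The properties above are preserved, and now~$(p \vee q)(r_t) \ge k_m > f$ for all~$t \ge 1$. This gives~(iii).
\end{proof}

\section{Quasi-identities}

\subsection{Correspondence problem}

An instance of Post's correspondence problem is a finite list of pairs~$(u_j,v_j)$ of nonempty words on an alphabet~$\Sigma$. A solution is a nonempty sequence~$j_1, \dots, j_k$ with~$u_{j_1} \cdots u_{j_k} = v_{j_1} \cdots v_{j_k}$. The set of instances without solution is not recursively enumerable~\cite{Pos46}. Inserting a new symbol after each symbol, we can assume that all these words have length at least~$2$, and that no product of them has two equal consecutive symbols.

We consider two \defn{heads}~$X$ and~$Y$, and the following states.
\begin{itemize}
\item The \defn{left states} are two states~$\iota$ and~$c$ and, for each~$j$, a chain of~$|u_j| + |v_j|$ states. Along this chain, the head~$X$ \defn{reads} the symbols of~$u_j$ from last to first, one at each state, and then~$Y$ reads those of~$v_j$ from last to first. Nothing else is read.
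\item The \defn{right states} are the symbols of~$\Sigma$ and~$\#$.
\end{itemize}
We write~$x \to y$, and call~$y$ a \defn{successor} of~$x$, in the following cases: $y$ follows~$x$ in a chain; $x$ is~$\iota$ or ends a chain, and~$y$ starts a chain; $x$ ends a chain and~$y = c$; $x \in \Sigma \cup \{c\}$ and~$y \ne x$ is a right state. The successors of a letter are those of its state, and the only successor of~$O$ is~$\iota$. Observe that no state is its own successor, and that no two left states are successors of each other.

A path~$\iota = x_1 \to \dots \to x_m = \#$ consists of left states~$x_1, \dots, x_n = c$ followed by right states. If it runs through the chains~$j_k, \dots, j_1$ in this order, then from~$x_n$ back to~$x_1$, the head~$X$ reads~$u_{j_1} \cdots u_{j_k}$ and the head~$Y$ reads~$v_{j_1} \cdots v_{j_k}$. For a given head and~$t \in [n]$, we set
\[
h(t) = n + \text{(number of symbols read by this head at } x_t, \dots, x_n).
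\]

\subsection{Hypotheses}

We add variables~$X_x$ and~$Y_x$ for each left state~$x$. For a head~$G \in \{X,Y\}$ and a left state~$x \ne c$, we set
\[
N_x = L_x \vee \bigvee_{x \to y} G_y,
\]
the head being clear from the context.

\begin{definition}
The quasi-identity~$\varphi$ associated to the instance has the conclusion~$P \wedge Q \le K$ and the following hypotheses, for both heads~$G$:
\begin{enumerate}[(H1)]
\item $(\ell \vee g) \wedge (\ell \vee g') \le \ell$ for any letter~$\ell$ and any distinct letters~$g, g'$, unless~$g$ and~$g'$ are twins whose state is a successor of~$\ell$;
\item $(\ell \vee g) \wedge (\ell \vee G_z) \le \ell$ for any letters~$\ell$ and~$g \ne O$, and any left state~$z$ which is neither the state of~$\ell$ nor that of~$g$;
\item $G_c = L_c$, and for any left state~$x \ne c$, $G_x = R_x \wedge (N_x \vee L_a)$ if~$G$ reads~$a$ at~$x$, while~$G_x = R_x \wedge N_x$ if~$G$ reads nothing at~$x$;
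\item $R_x \wedge (N_x \vee L_b) \le N_x$ if~$G$ reads~$a$ at~$x$ and~$b \ne a$ is a right state;
\item $X_\iota = Y_\iota$.
\end{enumerate}
\end{definition}

Informally, (H1) forces the word to be a path, and~$G_x$ is a bracket going from a left state to the current position of the head~$G$ among the right states.

\begin{proposition}
\label{prop:complete}
If the instance has a solution, then~$\varphi$ fails in a Tamari lattice.
\end{proposition}

\begin{proof}
Let~$x_1 \cdots x_m$ be the path which runs through the chains~$j_k, \dots, j_1$ of a solution, then through~$c$, then spells the common word and ends with~$\#$. Take its standard values. Let~$G_x$ send the points of each stage~$t \le n$ of state~$x$ to~$2h(t)+2$, and fix the other points. This is a bracket function since~$h$ is nonincreasing. The conclusion fails by Lemma~\ref{lem:standard}\,(iii).

We check (H1) and~(H2) at a point~$r$. If~$\ell$ fixes~$r$, then so does the left side, since~$r$ is moved neither by both~$g$ and~$g'$, nor by both~$g$ and~$G_z$. Suppose that~$\ell$ moves~$r$. The only letters which leave~$[r,\ell(r)]$ are the twins of the next stage, which gives~(H1). If~$G_z$ leaves this interval, then~$z$ is the state of the next stage, so that~$g$ does not leave it, which gives~(H2).

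The equality~$G_c = L_c$ is clear. For~$x \ne c$, Lemma~\ref{lem:standard}\,(iv) shows that (H3) and~(H4) only need to be checked at a point~$r$ of a stage~$t$ of state~$x$, where~$R_x(r) = 2m+2$. There, $N_x(r) = 2h(t+1)+2$. If~$G$ reads nothing at~$x$, then~$h(t) = h(t+1)$. If~$G$ reads~$a$, then~$h(t) = h(t+1)+1$ and~$x_{h(t)} = a \ne x_{h(t)+1}$. By Lemma~\ref{lem:standard}\,(ii), joining~$L_a$ then advances to~$2h(t)+2$, while joining~$L_b$ does not advance. Finally, (H5) holds since~$h(1)$ is the same for both heads.
\end{proof}

\subsection{Recovering a solution}

\begin{proposition}
\label{prop:sound}
If~$\varphi$ fails in a Tamari lattice, then the instance has a solution.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with~$\kappa = K$. We proceed by three claims.

\para{Claim A} For~$t < m$, the letters leaving~$[r_0,k_t]$ are exactly the twins of state~$x_{t+1}$, and this state is a successor of~$\ell_t$.

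\noindent\textit{Proof.} These letters all leave~$[r_t,k_t]$. They include~$\ell_{t+1} \ne O$, a letter among~$O$ and the~$p_x$, and a letter among~$O$ and the~$q_x$. There are thus at least two of them. By~(H1) for~$\ell_t$ at the point~$r_t$, any two of them are twins whose state is a successor of~$\ell_t$.

\medskip
Hence~$x_1 \cdots x_m$ is a path from~$\iota$ to~$\#$. Let~$n < m$ be such that~$x_n = c$, and fix a head~$G$.

\para{Claim B} If~$s < m$ and~$G_z$ leaves~$[r_s,k_s]$, then~$z = x_u$ for some~$u \in \{s, s+1\} \ssm \{0\}$.

\noindent\textit{Proof.} Otherwise, (H2) fails at~$r_s$ for~$\ell = \ell_s$ and~$g = \ell_{s+1}$.

\para{Claim C} For any~$t \in [n]$,
\begin{enumerate}[(i)]
\item $h(t) < m$, and if~$G$ reads~$a$ at~$x_t$, then~$x_{h(t)} = a$;
\item $G_{x_t}(r) \le k_{h(t)}$ for all~$r \in [r_{t-1},k_t]$, with equality for~$r = r_t$.
\end{enumerate}

\noindent\textit{Proof.} We use descending induction on~$t$. For~$t = n$, we have~$h(n) = n$ and~$G_c = L_c$, so that the claim follows from Claim~A. Let~$t < n$, and write~$x = x_t$ and~$v = h(t+1)$. We first show that
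\begin{equation}
\label{eq:stable}\tag{$\star$}
N_x \text{ does not leave } [r_{t-1},k_w] \qquad\text{for any } v \le w < m.
\end{equation}
This holds for~$L_x$ by Claim~A, since~$x_{w+1}$ is a right state. Let~$x \to y$ and~$r \in [r_{t-1},k_w]$. Then~$r \in [r_s,k_s]$ for some~$t-1 \le s \le w$. If~$G_y(r) > k_s$, then~$y = x_u$ with~$u \in \{s,s+1\}$ by Claim~B. As~$y$ is a left successor of~$x_t$, we have~$u \notin \{t-1,t\}$ and~$u \le n$. Since~$r \in [r_{u-1},k_u]$ and~$u > t$, the induction hypothesis gives~$G_y(r) \le k_{h(u)} \le k_v$. In all cases~$G_y(r) \le k_w$, which proves~\eqref{eq:stable}.

Since~$r_{t+1} \in [r_t,k_t]$ and~$G_{x_{t+1}}(r_{t+1}) = k_v$, we obtain~$N_x(r_t) = k_v$. Moreover, $R_x(r_t) > f \ge k_{m-1}$. If~$G$ reads nothing at~$x$, then~$h(t) = v$, and the claim follows from~(H3) and~\eqref{eq:stable}.

Suppose that~$G$ reads~$a$, so that~$h(t) = v+1$. The state~$b = x_{v+1}$ is a right state, and~$L_b$ leaves~$[r_t,k_v]$. Thus~(H4) at~$r_t$ forces~$b = a$. In particular~$b \ne \#$ and~$v+1 < m$, which is~(i). The letter~$\ell_{v+1}$ gives~$(N_x \vee L_a)(r_t) \ge k_{v+1}$. On the other hand, $N_x \vee L_a$ does not leave~$[r_{t-1},k_{v+1}]$, by~\eqref{eq:stable} and Claim~A, since~$x_{v+2} \ne a$. Point~(ii) now follows from~(H3).

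\medskip
By Claim~C\,(i), each head reads the word~$x_{n+1} \cdots x_{h(1)}$ from~$x_n$ back to~$x_1$. By~(H5) at~$r_1$ and Claim~C\,(ii), the index~$h(1)$ is the same for both heads. The chains visited by the path therefore form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
By Propositions~\ref{prop:complete} and~\ref{prop:sound}, the instance has no solution if and only if~$\varphi$ holds in all Tamari lattices. Quasi-identities are preserved by sublattices and products. By Theorem~\ref{thm:transfer}, the instance thus has no solution if and only if~$\varphi^*$ holds in~$\cC$.
\end{proof}

A \defn{partial lattice} is here a set with partially defined operations~$\wedge$ and~$\vee$, and an embedding is an injection which preserves them where they are defined. The following deduction is due to T.~Evans~\cite{Eva53}.

\begin{corollary}
\label{coro:partial}
For any class~$\cC$ as in Theorem~\ref{thm:main}, it is undecidable whether a finite partial lattice embeds in a member of~$\cC$.
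\end{corollary}

\begin{proof}
Given a quasi-identity with conclusion~$A \le B$, consider the partial lattice formed by the subterms of its hypotheses and of~$A \wedge B$. The quasi-identity fails in~$\cC$ if and only if some quotient of this partial lattice identifies the two sides of each hypothesis, separates~$A$ from~$A \wedge B$, and embeds in a member of~$\cC$. There are finitely many quotients to test.
\end{proof}

\begin{example}
Theorem~\ref{thm:main} applies to the class of all Cambrian lattices of type~$A$, and to the class of all Baxter-Cambrian lattices of~\cite{CP17}. Indeed, each of the latter embeds in a product of two Cambrian lattices, and for a constant signature it contains the Tamari lattice as a sublattice.
\end{example}

\section{Identities}

\subsection{Lower bound}

Without hypotheses, we enforce constraints in another way: we add to the right side of the inequality terms which jump over the final state as soon as a constraint is violated.

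We use the following form of the corridor tiling problem~\cite{Chl86}. An instance consists of an integer~$w \ge 2$ in unary, a set of states~$\cS \ni \#$ with a \defn{class} map~$\cl : \cS \to \mathbb{Z}/2w\mathbb{Z}$, a subset~$\Init \subseteq \cS$, and relations~$\Next, \Far \subseteq \cS^2$, with~$\cl(y) = \cl(x)+1$ for all~$(x,y) \in \Next$. A word~$x_1 \cdots x_m$ is \defn{valid} if~$x_1 \in \Init$, $x_m = \#$, all pairs~$(x_t,x_{t+1})$ are in~$\Next$, and all pairs~$(x_t,x_{t+w})$ are in~$\Far$. The existence of a valid word is \PSPACE-hard. Indeed, write one after the other the configurations of a machine running in space~$w$, each state recording three consecutive cells, its position modulo~$2w$, whether the configuration is the first one, and whether the machine has accepted.

For~$x \ne \#$, let~$M_x$ be the join of the~$L_z$ with~$z \ne \#$ and~$\cl(z) - \cl(x) \in \{0, \dots, w-1\}$. Let~$\kappa$ be the join of~$K$ and of the terms
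\begin{align}
& (P \wedge Q) \wedge (O \vee R_y) && \text{for } y \notin \Init, \label{eq:init} \\
& R_x \wedge (L_x \vee R_y) && \text{for } x \ne \#, \; y \ne x, \; (x,y) \notin \Next, \label{eq:next} \\
& R_x \wedge (M_x \vee R_y) && \text{for } x \ne \#, \; \cl(y) = \cl(x)+w, \; (x,y) \notin \Far. \label{eq:far}
\end{align}
This term has polynomial size.

\begin{proposition}
\label{prop:hard}
The identity~$P \wedge Q \le \kappa$ fails in a Tamari lattice if and only if there is a valid word.
\end{proposition}

\begin{proof}
Consider a valid word, truncated at its first~$\#$, and its standard values. By Lemma~\ref{lem:standard}\,(iii), it suffices to show that none of the added terms leaves~$[0,2m]$. A term~\eqref{eq:init} sends~$0$ to~$2$ and fixes the other points, since~$y \ne x_1$. The other terms only move points~$r$ of a stage~$t < m$ of state~$x$. For~\eqref{eq:next}, we have~$y \notin \{x_t, x_{t+1}\}$, so that~$L_x \vee R_y$ does not leave~$[r,2t+2]$. For~\eqref{eq:far}, let~$u = \min(t+w,m)$. The interval~$[r,2u]$ contains no point of state~$y$, and the letters leaving it have state~$\#$ or a state of class~$\cl(x)+w$. Hence~$M_x \vee R_y$ does not leave it.

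Conversely, suppose that the identity fails and apply Lemma~\ref{lem:greedy}. No added term sends a point~$r_t$ beyond~$f$, while~$R_{x_t}$ does for~$t \ge 1$. Truncate the word at its first~$\#$. Since~$r_1 \in [r_0,k_0]$, we have~$(O \vee R_{x_1})(r_0) > f$, so that~$x_1 \in \Init$ by~\eqref{eq:init}. In the same way, \eqref{eq:next} shows that~$x_t = x_{t+1}$ or~$(x_t,x_{t+1}) \in \Next$. Merge each run of equal states into a single state, so that the class increases by one at each step. Consider two runs at distance~$w$, starting at indices~$t < u$. The letters~$\ell_t, \dots, \ell_{u-1}$ are below~$M_{x_t}$, so that~$r_t \le r_u \le M_{x_t}(r_t)$ and~$(M_{x_t} \vee R_{x_u})(r_t) > f$. By~\eqref{eq:far}, we obtain~$(x_t,x_u) \in \Far$. The merged word is thus valid.
\end{proof}

\subsection{Upper bound}

The following certificates are a version of the scores of~\cite{SW18}. We view terms as binary trees.

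\begin{definition}
A \defn{score} of~$A \le B$ for a signature~$\eps \in \pm^n$ assigns a set of segments to each node of~$A$ and of~$B$ in such a way that:
\begin{enumerate}[(i)]
\item both roots receive~$\{[1,n]\}$;
\item both children of a meet of~$A$ or of a join of~$B$ receive the set of their parent;
\item at a join of~$A$ or a meet of~$B$, each segment is cut into pieces, and these pieces are distributed among the two children;
\item no segment at a leaf of~$A$ hits a segment at a leaf of~$B$ labeled by the same variable.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:score}
The identity~$A \le B$ fails in some lattice~$\Camb(\eps)$ (resp.~in some Tamari lattice) if and only if it has a score for some signature (resp.~for some negative signature).
\end{lemma}

\begin{proof}
We use Propositions~\ref{prop:camb} and~\ref{prop:duality}. They show that~$(\alpha \vee \beta)^\perp = \alpha^\perp \cap \beta^\perp$, and that~$(\alpha \wedge \beta)^\perp$ is the set of segments which can be cut into members of~$\alpha^\perp \cup \beta^\perp$. Consider the following property: the segments at a node~$C$ of~$A$ belong to~$C$, and the segments at a node~$C$ of~$B$ belong to~$C^\perp$.

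If the identity fails, restrict to a segment of~$A \cap B^\perp$. Going down from the roots, we can assign sets satisfying (i)--(iii) and this property, which implies~(iv). Conversely, given a score, give each variable the value~${}^\perp\cX$, where~$\cX$ is the set of all segments at the leaves of~$B$ labeled by this variable. The property holds at the leaves by~(iv), and propagates up to the roots. Thus~$[1,n] \in A \cap B^\perp$.
\end{proof}

\begin{proposition}
\label{prop:upper}
The identities of the Tamari lattices, and those of the weak orders of type~$A$, can be decided in polynomial space.
\end{proposition}

\begin{proof}
We guess a score from left to right. The segments at a given node have disjoint interiors. Between two consecutive points, we store the set of nodes having a segment which covers this gap. For each pair of such leaves, one in~$A$ and one in~$B$, we also store whether their current segments satisfy condition (left).

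At each point, we guess its sign (always negative for Tamari lattices), the nodes at which a segment ends, and the nodes at which a segment starts. Conditions (i)--(iii) can be checked on these data and the stored set. For two overlapping segments, (left) is evaluated when the later one starts, and (right) when the earlier one ends, both from the data of the current point. This checks~(iv). We use~$O(|A| \cdot |B|)$ bits, and conclude by Lemma~\ref{lem:score} and Savitch's theorem~\cite{Sav70}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Hardness follows from Proposition~\ref{prop:hard} and Theorem~\ref{thm:transfer}, since \PSPACE{} is closed under complement. The upper bounds follow from Proposition~\ref{prop:upper}, since types~$A$ and~$B$ have the same identities.
\end{proof}

\begin{remark}[Size of counterexamples]
A shortest successful run of this algorithm does not repeat its memory. An identity~$A \le B$ which fails in some weak order of type~$A$ thus already fails on~$2^{O(|A| \cdot |B|)}$ letters. In contrast, Theorem~\ref{thm:main}\,(i) rules out any computable bound for quasi-identities.
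\end{remark}

\begin{remark}[Finite lattices]
Our reduction does not decide the status of the embedding problem for finite lattices~\cite[Problem~(1)]{SW13}. In Proposition~\ref{prop:complete}, the sublattice generated by the variables contains a chain as long as the encoded word, so that it cannot be prescribed in advance.
\end{remark}

\begin{thebibliography}{DIR+23}

\bibitem[Chl86]{Chl86} B.~S.~Chlebus. Domino-tiling games. \emph{J. Comput. System Sci.}, 32:374--392, 1986.

\bibitem[Cos88]{Cos88} S.~S.~Cosmadakis. The word and generator problems for lattices. \emph{Inform. and Comput.}, 77:192--217, 1988.

\bibitem[CP17]{CP17} G.~Chatel and V.~Pilaud. Cambrian Hopf algebras. \emph{Adv. Math.}, 311:598--633, 2017.

\bibitem[DIR+23]{DIRRT23} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas. Lattice theory of torsion classes: beyond $\tau$-tilting theory. \emph{Trans. Amer. Math. Soc. Ser. B}, 10:542--612, 2023.

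\bibitem[Eva53]{Eva53} T.~Evans. Embeddability and the word problem. \emph{J. London Math. Soc.}, 28:76--80, 1953.

\bibitem[Gey94]{Gey94} W.~Geyer. On Tamari lattices. \emph{Discrete Math.}, 133:99--122, 1994.

\bibitem[Gr\"a71]{Gra71} G.~Gr\"atzer. \emph{Lattice theory. First concepts and distributive lattices}. Freeman, 1971.

\bibitem[HRB87]{HRB87} H.~B.~Hunt~III, D.~J.~Rosenkrantz, and P.~A.~Bloniarz. On the computational complexity of algebra on lattices. \emph{SIAM J. Comput.}, 16:129--148, 1987.

\bibitem[HT72]{HT72} S.~Huang and D.~Tamari. Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem[Hut73]{Hut73} G.~Hutchinson. Recursively unsolvable word problems of modular lattices and diagram-chasing. \emph{J. Algebra}, 26:385--399, 1973.

\bibitem[IRRT18]{IRRT18} O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas. Lattice structure of Weyl groups via representation theory of preprojective algebras. \emph{Compos. Math.}, 154:1269--1305, 2018.

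\bibitem[IT09]{IT09} C.~Ingalls and H.~Thomas. Noncrossing partitions and representations of quivers. \emph{Compos. Math.}, 145:1533--1562, 2009.

\bibitem[Lip74]{Lip74} L.~Lipshitz. The undecidability of the word problems for projective geometries and modular lattices. \emph{Trans. Amer. Math. Soc.}, 193:171--180, 1974.

\bibitem[Miz14]{Miz14} Y.~Mizuno. Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type. \emph{Math. Z.}, 277:665--690, 2014.

\bibitem[Pos46]{Pos46} E.~L.~Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.}, 52:264--268, 1946.

\bibitem[Rea06]{Rea06} N.~Reading. Cambrian lattices. \emph{Adv. Math.}, 205:313--353, 2006.

\bibitem[Sav70]{Sav70} W.~J.~Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.}, 4:177--192, 1970.

\bibitem[SW13]{SW13} L.~Santocanale and F.~Wehrung. Sublattices of associahedra and permutohedra. \emph{Adv. in Appl. Math.}, 51:419--445, 2013.

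\bibitem[SW18]{SW18} L.~Santocanale and F.~Wehrung. The equational theory of the weak Bruhat order on finite symmetric groups. \emph{J. Eur. Math. Soc.}, 20:1959--2003, 2018.

\end{thebibliography}

\end{document}
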